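\documentclass{amsart}
\usepackage[all]{xy}
\usepackage{enumerate}
\usepackage{amssymb}

\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\numberwithin{equation}{section}

\newcommand{\id}{\mathbf{1}}
\newcommand{\ten}{\otimes}
\newcommand{\ul}{\underline}
\newcommand{\cc}{{\mathcal C}}
\newcommand{\cd}{{\mathcal D}}
\newcommand{\cn}{{\mathcal N}}
\newcommand{\cw}{{\mathcal W}}
\newcommand{\HOM}{\operatorname{\mathsf{Hom}}^{\bullet}}
\newcommand{\Com}{\operatorname{\mathsf{Com}}}
\newcommand{\cone}{\operatorname{\mathsf{Cone}}}
\newcommand{\cok}{\operatorname{\mathsf{cok}}}

\begin{document}
\title[The bar/cobar equivalence for curved dg algebras]{A short proof of the bar/cobar equivalence for a curved dg algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
P.~Nicol\'as proved that the modules over a unital curved dg algebra and the comodules over its bar construction carry Quillen equivalent model structures, over any commutative ground ring. We give a short proof of this theorem and of the general theorem on Frobenius categories behind it. The model structures come from one lifting formula and one pushout. The homotopy equivalences they require come from one identity in a convolution algebra, obtained by adjoining a free variable $t$ with $dt=1+tct$, where $c$ is the curvature.
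\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation: Koszul duality without cohomology}
Over a field, the modules over an augmented differential graded (=dg) algebra and the comodules over its bar construction have the same homotopy theory. This is a theorem of Kenji Lef\`evre-Hasegawa \cite{Lefevre}, later much extended by Leonid Positselski \cite{Positselski}. For a curved dg (=cdg) algebra, the modules have no cohomology and the differential of the bar construction does not respect the filtration by length. Pedro Nicol\'as \cite[Theorem 8.1]{Nicolas} showed that a Quillen equivalence exists nevertheless, over an arbitrary commutative ring, and used it to define the \emph{bar derived category}. The generality of the ring matters: Bernhard Keller, Wendy Lowen and Nicol\'as \cite{KLN} showed that this category vanishes over a field as soon as the curvature is not zero.

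The proof in \cite{Nicolas} first establishes a recognition theorem for model structures on Frobenius categories, and then specializes it to adjunctions. To apply the result, it uses a homotopy on $M\ten BA\ten A\ten BA$, given by a formula whose verification is left to the reader. A second homotopy equivalence is then deduced from Whitehead's theorem. Jeffrey Armstrong and Patrick Clarke \cite{AC} have related results for curved $A_\infty$-algebras, also based on an explicit homotopy. Model structures can nowadays be produced from cotorsion pairs \cite{Gillespie} or by lifting between locally presentable categories \cite{HKRS, GKR}, but these tools do not supply the homotopy equivalences, nor do they apply to all Frobenius categories. The proof below uses no existence theorem for model structures, no Whitehead theorem and no expansion of the bar differential.

\subsection{Contents}
In section \ref{sec:model}, we consider an adjoint pair $(L,R)$ of exact functors between Frobenius categories, with unit $\eta$ and counit $\delta$, such that $R\delta$ and $L\eta$ are stable isomorphisms. We check directly that
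\begin{enumerate}[a)]
\item both categories carry the model structures described in \cite[subsection 3.3]{Nicolas},
\item the pair $(L,R)$ is a Quillen equivalence.
\end{enumerate}
The same lemma gives the lifting axiom and the Quillen adjunction. Subsection \ref{ss:local}, which the main theorem does not need, recovers the accompanying statements on triangle quotients and derivators.

In section \ref{sec:bar}, we verify the hypothesis for the bar/cobar adjunction of a cdg algebra $A$. We embed $A$ in a cdg algebra $E=A\langle t\rangle$ and find a map $u:BA\to E$ with
\[\partial u+\tau u+u\tau=1,\]
where $\tau$ is the universal twisting cochain. This identity shows both that $LN\ten_AE$ is contractible and that $M\ten_AE$ is the cone of $\delta_M$. The two required stable isomorphisms follow at once.

In section \ref{sec:main}, we conclude the main theorem. We also recover, without obstruction theory, the comparison with the relative derived category when the curvature vanishes.

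\subsection{Acknowledgment of sources}
The theorems are those of Nicol\'as, and so is, in essence, the first factorization in subsection \ref{ss:fact}. The second is the familiar pushout of a mapping cylinder. The lifting formula is the usual one for a Frobenius category; for the model structure in the case $L=R=\id$, see also Zhi-Wei Li \cite{Li}. In the absence of curvature, the description of the augmented bar complex as $A\langle t\rangle$ with $dt=1$ is due to Vladimir Drinfeld (\emph{cf.}\ \cite{Drinfeld, Ginzburg} and \cite[subsection 3.1]{Herscovich}). The formula for $u$ is the classical one for perturbing a contraction (\emph{cf.}\ \cite[subsection 2.5]{Hogancamp}). We have not seen elsewhere the correction term $tct$, or this use of $u$.

\section{Notation}\label{sec:notation}

We use the terms \emph{inflation}, \emph{deflation} and \emph{conflation} for exact categories, and the following facts \cite[Proposition 2.12]{Buehler}. A commutative square whose horizontal arrows are inflations is a pushout if and only if it induces an isomorphism between their cokernels. A morphism $X\to Y\oplus I$ is an inflation if its second component is one.

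The stable category $\ul\cc$ of a Frobenius category $\cc$ is its quotient by the morphisms factoring through projective(=injective) objects. A \emph{stable isomorphism} is a morphism invertible in $\ul\cc$. The category $\ul\cc$ is triangulated, morphisms of conflations give morphisms of triangles, and exact functors preserving projectives induce triangle functors \cite[Chapter I.2]{Happel}. By a \emph{direct summand} we mean a retract.

As in \cite{Nicolas}, a \emph{model structure} consists of classes of weak equivalences, cofibrations and fibrations satisfying the 2-out-of-3, retract, lifting and factorization axioms. Factorizations need not be functorial. If finite limits and colimits exist, one speaks of a \emph{model category}. We write $i\perp p$ if $i$ has the left lifting property with respect to $p$. The \emph{retract argument} \cite[Lemma 1.1.9]{Hovey} says that if $f=pi$ and $f\perp p$, then $f$ is a retract of $i$, and dually. An adjoint pair $(L,R)$ is a \emph{Quillen equivalence} if $L$ preserves cofibrations and trivial cofibrations and, for $N$ cofibrant and $M$ fibrant, a morphism $LN\to M$ is a weak equivalence exactly when its adjoint $N\to RM$ is one.

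We fix a commutative ring $k$. Gradings are by $\mathbf Z$, the shift is $S$, and tensor products of maps obey the Koszul sign rule. We write $\HOM$ for graded modules of homogeneous maps, $\mu$ for products and actions, and $\Delta$ for coproducts and coactions. A unital \emph{cdg algebra} is a unital graded $k$-algebra $A$ with a derivation $d$ of degree $1$ and an element $c\in A^2$ such that $dc=0$ and $d^2a=ca-ac$. A \emph{cdg module} is a unital graded right $A$-module $M$ with a $k$-linear map $d$ of degree $1$ such that
\[d(ma)=(dm)a+(-1)^{|m|}m\,da,\qquad d^2m=-mc.\]
These modules form a category $\cc A$. The counital right dg comodules over a dg coalgebra $C$ form a category $\Com C$. Both are Frobenius categories, whose conflations are the sequences which are split exact once $d$ is forgotten. Their stable isomorphisms are the homotopy equivalences.

\section{Model structures from an exact adjunction}\label{sec:model}

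Let $\cc$ and $\cd$ be Frobenius categories, and let
\[\xymatrix{\cc\ar@<1ex>[d]^{R} \\ \cd\ar@<1ex>[u]^{L}}\]
be exact functors, with $L$ left adjoint to $R$, unit $\eta$ and counit $\delta$. Each functor has an exact adjoint, so $L$ preserves projectives and $R$ preserves injectives. Hence they induce adjoint triangle functors between $\ul\cc$ and $\ul\cd$, and in particular they preserve stable isomorphisms. We say that a morphism $f$ of $\cc$ is
\begin{enumerate}[a)]
\item a \emph{weak equivalence} if $Rf$ is a stable isomorphism,
\item a \emph{fibration} if $(0\to LP)\perp f$ for each projective $P$ of $\cd$,
\item a \emph{cofibration} if it is a retract of an inflation with cokernel of the form $LN$.
\end{enumerate}

\subsection{The lifting formula}\label{ss:lift}

\begin{lemma}
\begin{enumerate}[1)]
\item A weak equivalence $p:X\to Y$ is a fibration if and only if $Rp$ has a section.
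\item Let $j:U\to V$ be a morphism of $\cd$ such that $j\perp(RI\to0)$ for each injective $I$ of $\cc$, for instance an inflation. Then $Lj\perp p$ for each trivial fibration $p:X\to Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $q=Rp$.

1) By adjunction, $p$ is a fibration if and only if every morphism from a projective to $RY$ factors through $q$. This holds if $q$ has a section. Conversely, assume it holds, and let $s'$ be a stable inverse of $q$. Then $\id-qs'$ factors through a projective, so it is of the form $qs''$, and $s'+s''$ is a section.

2) We must show that $j\perp q$. Let $a:U\to RX$ and $b:V\to RY$ satisfy $qa=bj$, and let $s$ be a section of $q$. The idempotent $e=\id-sq$ factors through a projective, since $q$ is a stable isomorphism. Choose a deflation $I\to X$ with $I$ injective. Then $e$ factors through the deflation $RI\to RX$, and so $ea=a'j$ for some $a':V\to RX$. The morphism
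\[l=sb+ea'\]
satisfies $ql=b$ and $lj=sqa+ea=a$.
\end{proof}

\subsection{Factorizations}\label{ss:fact}

\begin{theorem}
Assume that $R\delta_M$ is a stable isomorphism for each $M$. Then the classes \textup{a), b), c)} form a model structure on $\cc$. All objects are fibrant, and the cofibrant ones are the direct summands of the objects $LN$. The trivial cofibrations are the retracts of the inclusions $X\to X\oplus LP$ with $P$ projective. If a conflation $K_N\xrightarrow{j_N}P_N\to N$ with $P_N$ projective is chosen for each $N$ in $\cd$, the trivial fibrations are the morphisms $p$ such that $Lj_N\perp p$ for all $N$.
\end{theorem}
\begin{proof}
The 2-out-of-3 and retract axioms are clear. Let $f:X\to Y$ be a morphism of $\cc$.

$\bullet$ \emph{First factorization.} Choose a deflation $P\to RY$ with $P$ projective. Its adjoint $LP\to Y$ gives a factorization
\[X\longrightarrow X\oplus LP\xrightarrow{\ p\ }Y\]
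of $f$. The inclusion is a cofibration and a stable isomorphism. Every morphism from a projective to $RY$ factors through $P\to RY$, hence through $Rp$. So $p$ is a fibration.

$\bullet$ \emph{Second factorization.} Choose an inflation $RX\to J$ with $J$ injective. Together with $Rf$, it defines an inflation $j:RX\to RY\oplus J$. Let $r$ be the projection onto $RY$. Form the commutative diagram
\[\xymatrix{LRX\ar[r]^-{Lj}\ar[d]_{\delta_X} & L(RY\oplus J)\ar[r]^-{Lr}\ar[d]^{g} & LRY\ar[d]^{\delta_Y}\\
X\ar[r]^{i} & Z\ar[r]^{p} & Y}\]
in which the left square is a pushout and $pi=f$. Then $i$ is an inflation with cokernel $L(\cok j)$, and $(\delta_X,g,\id)$ is a morphism of conflations. Apply $R$ and pass to triangles: since $\delta_X$ is a weak equivalence, so is $g$. As $Lr$ and $\delta_Y$ are weak equivalences, so is $p$. Finally, $r$ and $R\delta_Y$ have sections, so the right square shows that $Rp$ has one. By Lemma \ref{ss:lift}, $p$ is a trivial fibration.

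$\bullet$ \emph{Cofibrations lift against trivial fibrations.} Let $X\xrightarrow{i}Z\to LN$ be a conflation. Since $LP_N$ is projective, there is a morphism of conflations
\[\xymatrix{LK_N\ar[r]^{Lj_N}\ar[d] & LP_N\ar[r]\ar[d] & LN\ar@{=}[d]\\
X\ar[r]^{i} & Z\ar[r] & LN.}\]
Thus every cofibration is a retract of a pushout of some $Lj_N$, and Lemma \ref{ss:lift} applies. Moreover, if $Lj_N\perp f$ for all $N$, then $f$ is a retract of the trivial fibration in its second factorization. This gives the description of the trivial fibrations.

$\bullet$ \emph{Trivial cofibrations lift against fibrations.} If $f$ is a trivial cofibration, the fibration $p$ in its first factorization is trivial, and so $f\perp p$. Hence $f$ is a retract of $X\to X\oplus LP$, which lifts against fibrations by their definition.

$\bullet$ \emph{Objects.} Clearly $M\to0$ is a fibration. If $M$ is a retract of $LN$, then $0\to M$ is a retract of $0\to LN$. Conversely, if $0\to M$ is a retract of an inflation with cokernel $LN$, taking cokernels makes $M$ a retract of $LN$.
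\end{proof}

\subsection{The Quillen equivalence}\label{ss:quillen}
For the rest of this section, assume that all the morphisms $R\delta_M$ and $L\eta_N$ are stable isomorphisms. Theorem \ref{ss:fact}, applied to the opposite categories, gives a model structure on $\cd$. Its weak equivalences are the morphisms sent by $L$ to stable isomorphisms, its cofibrations are the morphisms $j$ of part 2) of Lemma \ref{ss:lift}, and its fibrations are the retracts of deflations with kernel of the form $RM$. All objects are cofibrant, and the fibrant ones are the direct summands of the objects $RM$.

\begin{corollary}
The pair $(L,R)$ is a Quillen equivalence.
\end{corollary}
\begin{proof}
By Lemma \ref{ss:lift} and the retract argument, $L$ preserves cofibrations. Stable isomorphisms are weak equivalences, so
\begin{equation}\label{eq:we}
\text{$L$ and $R$ preserve weak equivalences, and $\eta$, $\delta$ are weak equivalences.}
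\end{equation}
In particular, $L$ preserves trivial cofibrations. If $f:LN\to M$ and $g:N\to RM$ are adjoint, then $g=(Rf)\eta_N$ and $f=\delta_M(Lg)$. Hence each is a weak equivalence if the other is.
\end{proof}

\subsection{The homotopy categories}\label{ss:local}
Let $\cw_\cc$ and $\cw_\cd$ be the classes of weak equivalences. Let $\cn\subseteq\ul\cc$ be the kernel of $R:\ul\cc\to\ul\cd$. By adjunction, it consists of the $M$ such that $\ul\cc(LN,M)=0$ for all $N$.

\begin{proposition}
\begin{enumerate}[1)]
\item The localization $\cc[\cw_\cc^{-1}]$ is the triangle quotient $\ul\cc/\cn$. It is triangle equivalent to the essential image of $L$ in $\ul\cc$, which is a triangulated subcategory closed under direct summands and existing coproducts. The dual statements hold for $\cd$.
\item $L$ and $R$ induce quasi-inverse triangle equivalences between $\cc[\cw_\cc^{-1}]$ and $\cd[\cw_\cd^{-1}]$.
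\item If $\cc$ has kernels and $\cd$ has cokernels, then both are derivable categories \cite{Cisinski} satisfying the lifting axiom (so `relevant', in the terminology of \cite{Nicolas}), and $L$ and $R$ induce quasi-inverse equivalences between their derivators.
\end{enumerate}
\end{proposition}
\begin{proof}
1) A functor inverting the projections $X\oplus P\to X$, with $P$ projective, identifies all the sections of each of them. It therefore identifies any two morphisms whose difference factors through a projective. So $\cc[\cw_\cc^{-1}]$ is the localization of $\ul\cc$ at the morphisms with cone in $\cn$, that is, $\ul\cc/\cn$.

A quotient functor $\ul\cc\to\ul\cc/\cn$ is always fully faithful on the left orthogonal ${}^\perp\cn$ \cite[Lemma 9.1.5]{Neeman}. Here ${}^\perp\cn$ contains the objects $LN$, and $\delta_M:LRM\to M$ is invertible in the quotient. Hence ${}^\perp\cn\simeq\ul\cc/\cn$, and $\delta_M$ is a stable isomorphism for $M$ in ${}^\perp\cn$. So the essential image of $L$ is ${}^\perp\cn$, which has the stated closure properties. (Only the hypothesis on $R\delta$ has been used for $\cc$.)

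2) This follows from 1) and \eqref{eq:we}.

3) For a model structure on a category with a zero object, the axioms of a derivable category only ask in addition that certain pullbacks of fibrations and pushouts of cofibrations exist. If $\cc$ has kernels, it has all pullbacks and its idempotents split. Retracts of inflations are then inflations \cite[Proposition 2.4]{Gillespie}, so pushouts of cofibrations exist. The case of $\cd$ is dual. The values of the derivators are the localizations of the diagram categories at the pointwise weak equivalences. Applied pointwise, $L$ and $R$ commute with restriction of diagrams and still satisfy \eqref{eq:we}, which gives the last claim.
\end{proof}

\section{The cone of the bar resolution}\label{sec:bar}

\subsection{The bar/cobar adjunction}\label{ss:adj}
We recall the objects which appear in the main theorem. Let $A$ be a unital cdg algebra. For a dg coalgebra $C$ with counit $\epsilon$, the graded module $\HOM_k(C,A)$ is an algebra with a derivation:
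\[fg=\mu(f\ten g)\Delta,\qquad \partial f=d\circ f-(-1)^{|f|}f\circ d.\]
We write $a$ for the map $a\epsilon$, where $a\in A$. This is compatible with products and derivations.

The \emph{bar construction} $BA$ is the tensor coalgebra $\bigoplus_{n\geq0}(SA)^{\ten n}$, whose elementary tensors we write $[a_1|\dots|a_n]$. Let $\tau:BA\to A$ be the map of degree $1$ which sends $[a]$ to $a$ and kills the tensors of length $\neq1$. The differential of $BA$ is the unique coderivation for which
\begin{equation}\label{eq:mc}
c+\partial\tau+\tau^2=0.
\end{equation}
For $N$ in $\Com BA$ and $M$ in $\cc A$, one puts
\begin{align*}
LN&=N\ten A, & d_{LN}&=d\ten\id+\id\ten d+(\id\ten\mu)(\id\ten\tau\ten\id)(\Delta\ten\id),\\
RM&=M\ten BA, & d_{RM}&=d\ten\id+\id\ten d-(\mu\ten\id)(\id\ten\tau\ten\id)(\id\ten\Delta).
\end{align*}
These are exact functors between $\Com BA$ and $\cc A$. Since $LN$ is graded free and $RM$ is graded cofree, there is an isomorphism of complexes
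\begin{equation}\label{eq:adj}
\HOM_A(LN,M)\cong\HOM_{BA}(N,RM),
\end{equation}
both sides being $\HOM_k(N,M)$ with the differential $f\mapsto\partial f-(-1)^{|f|}\mu(f\ten\tau)\Delta$. Thus $L$ is left adjoint to $R$. The counit is the \emph{bar resolution}
\[\delta_M:M\ten BA\ten A\to M,\qquad m\ten x\ten a\mapsto\epsilon(x)\,ma.\]

\subsection{Adjoining a contraction}\label{ss:E}
Let $E=A\langle t\rangle$ be the graded $k$-algebra obtained by freely adjoining to $A$ a noncommuting variable $t$ of degree $-1$. So
\begin{equation}\label{eq:E}
E=A\oplus AtA\oplus AtAtA\oplus\cdots,
\end{equation}
where the summand with $n$ letters $t$ is a copy of $A\ten(SA)^{\ten n}$. Extend $d$ to a derivation of $E$ by
\[dt=1+tct.\]
Then $d^2t=(1+tct)ct-tc(1+tct)=ct-tc$. The derivations $d^2$ and $[c,-]$ therefore agree on generators, and $E$ is a cdg algebra with curvature $c$. We regard $\tau$ as an element of $\HOM_k(BA,E)$, where \eqref{eq:mc} still holds.

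Since $(t\tau)^n$ kills the tensors of length $\neq n$, the element $1+t\tau$ has the inverse $\sum_{n\geq0}(-t\tau)^n$. Put $u=(1+t\tau)^{-1}t$. This map has degree $-1$, and
\begin{equation}\label{eq:u}
u[a_1|\dots|a_n]=\pm\,ta_1ta_2\cdots ta_nt\qquad(n\geq0),
\end{equation}
where the sign depends only on $n$ and the degrees of the $a_i$.

\begin{lemma}
We have $\partial u+\tau u+u\tau=1$.
\end{lemma}
\begin{proof}
Apply $\partial$ to the equation $(1+t\tau)u=t$, and use $t(1-\tau u)=u$ and \eqref{eq:mc}:
\begin{align*}
(1+t\tau)\,\partial u&=(1+tct)(1-\tau u)+t(\partial\tau)u\\
&=1-\tau u+t(c+\partial\tau)u\;=\;1-(1+t\tau)\tau u.
\end{align*}
Since $(1+t\tau)u\tau=t\tau$, we get $(1+t\tau)(\partial u+\tau u+u\tau)=1+t\tau$.
\end{proof}

\subsection{The two homotopy equivalences}\label{ss:cone}
For $M$ in $\cc A$, the map $d\ten\id+\id\ten d$ makes $M\ten_AE$ a cdg $E$-module. Let $\iota_M:M\to M\ten_AE$ be the natural morphism of cdg $A$-modules $m\mapsto m\ten1$.

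\begin{proposition}
\begin{enumerate}[1)]
\item For each $N$ in $\Com BA$, the cdg $E$-module $LN\ten_AE$ is contractible.
\item For each cdg $E$-module $X$, the comodule $RX$ is contractible.
\item For each $M$ in $\cc A$, we have $\cone(\delta_M)\cong M\ten_AE$ in $\cc A$.
\end{enumerate}
\end{proposition}
\begin{proof}
1) The algebra $\HOM_k(BA,E)$ acts $E$-linearly on $LN\ten_AE=N\ten E$ by the cap product
\[\hat f=(\id\ten\mu)(\id\ten f\ten\id)(\Delta\ten\id).\]
Put $d_0=d\ten\id+\id\ten d$. Since $\Delta$ and $\mu$ commute with the maps $d$, the graded commutator $[d_0,\hat f]$ is $\widehat{\partial f}$. The predifferential of $LN\ten_AE$ is $d_0+\hat\tau$, and Lemma \ref{ss:E} gives $[d_0+\hat\tau,\hat u]=\id$.

2) By \eqref{eq:adj} and 1), the complex
\[\HOM_{BA}(N,RX)\cong\HOM_A(LN,X)\cong\HOM_E(LN\ten_AE,X)\]
is acyclic for every $N$. Take $N=RX$.

3) Take $N=RM$ in 1), and consider the $A$-linear map of degree $-1$
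\[h=(\delta_M\ten\id_E)\circ\hat u\circ\iota_{LRM}:LRM\to M\ten_AE.\]
As $\hat u$ is a contraction, $dh+hd=(\delta_M\ten\id_E)\,\iota_{LRM}=\iota_M\delta_M$. Hence $\iota_M$ and $h$ are the components of a morphism of cdg $A$-modules
\[\cone(\delta_M)=M\oplus SLRM\longrightarrow M\ten_AE.\]
By \eqref{eq:u},
\[h(m\ten[a_1|\dots|a_n]\ten a)=\pm\,m\ten ta_1\cdots ta_nta.\]
In the decomposition of $M\ten_AE$ given by \eqref{eq:E}, $\iota_M$ is a bijection onto the summand without $t$, and $h$ maps $M\ten(SA)^{\ten n}\ten A$ bijectively onto the summand with $n+1$ letters $t$. So our morphism is an isomorphism.
\end{proof}

\begin{corollary}
All the morphisms $R\delta_M$ and $L\eta_N$ are homotopy equivalences.
\end{corollary}
\begin{proof}
By 2) and 3), $R\cone(\delta_M)$ is contractible, so $R\delta_M$ is a homotopy equivalence. By 1) and 3), $\cone(\delta_{LN})$ is contractible. So $\delta_{LN}$ is a homotopy equivalence, and hence so is its section $L\eta_N$.
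\end{proof}

\section{The main theorem}\label{sec:main}

\subsection{The case of a cdg algebra}\label{ss:main}
By Corollary \ref{ss:cone}, the bar/cobar adjunction satisfies the hypotheses of subsections \ref{ss:fact} and \ref{ss:quillen}. This proves the following result, which is \cite[Theorem 8.1]{Nicolas}.

\begin{theorem}
Let $A$ be a unital cdg algebra over a commutative ring, and let $L:\Com BA\to\cc A$ and $R:\cc A\to\Com BA$ be as in subsection \ref{ss:adj}.
\begin{enumerate}[1)]
\item The category $\cc A$ has a model structure whose weak equivalences are the morphisms sent by $R$ to homotopy equivalences. Every module is fibrant, and the cofibrant modules are the direct summands of the modules $LN$.
\item The category $\Com BA$ has a model structure whose weak equivalences are the morphisms sent by $L$ to homotopy equivalences. Every comodule is cofibrant, and the fibrant comodules are the direct summands of the comodules $RM$.
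\item For these model structures, $(L,R)$ is a Quillen equivalence.
\end{enumerate}
\end{theorem}

The bar derived category of $A$ is the localization of $\cc A$ at these weak equivalences. By Proposition \ref{ss:local}, it is triangle equivalent to the category of the modules $LN$ and homotopy classes of morphisms.

\subsection{The case of a dg algebra}
If $c=0$, the \emph{relative derived category} of $A$ is the localization of $\cc A$ at the morphisms whose cone is contractible as a complex of $k$-modules. The algebra $E$ also gives the comparison made in \cite[subsection 9.2]{Nicolas}.

\begin{corollary}
If $c=0$, then $RM$ is contractible if and only if $M$ is contractible over $k$. Hence the bar derived category of $A$ is its relative derived category.
\end{corollary}
\begin{proof}
Here $k\subseteq BA$ is a dg comodule with $Lk=A$, so $M\cong\HOM_{BA}(k,RM)$ by \eqref{eq:adj}. Thus a contraction of $RM$ induces a $k$-linear contraction of $M$. Conversely, let $\sigma$ be a $k$-linear contraction of $M$, and put $mt=(-1)^{|m|}\sigma(m)$. The equation $d\sigma+\sigma d=\id$ says that $d(mt)=(dm)t+(-1)^{|m|}m$. So $M$ is a dg $E$-module, and part 2) of Proposition \ref{ss:cone} applies.
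\end{proof}

\end{document}
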